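\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathrm M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}

\title{Tautological bundles and cubic relations among matroid bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the vanishing conjecture for tautological bundles that Liu proposed as a route to White's conjecture in degree three. For an arrangement of $3r$ hyperplanes of rank $r$, the group predicted to vanish contains the whole space of infinitesimal deformations of the arrangement. We then give a different method for cubic relations, which needs no linear realisation and applies to three different matroids. It attaches to a cubic generator a cycle modulo two on triples of flags of flats, and extracts from this cycle three flats that satisfy an exact rank identity. White's quadratic conjecture itself is not settled here.
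\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be a field and $E$ a finite set. The toric ideal $I_\M$ of a matroid $\M$ on $E$ is the ideal of relations among the monomials $\prod_{e\in B}y_e$, where $B$ runs over the bases. The weakest of White's conjectures \cite{White} asserts that $I_\M$ is generated by quadrics. This paper concerns the first degree in which that could fail, namely degree three.

\subsection{}
A subspace $L\subseteq\kk^E$ determines a tautological subbundle $\cS_L$ and quotient bundle $\cQ_L$ on the permutohedral variety $X_E$ \cite{BEST}. Liu \cite{Liu} proved that the exterior powers of $\cE_L=\cS_L\oplus\cQ_L$ have no higher cohomology. The same paper proposes the following statement, which would exclude cubic generators for realisable matroids.

\begin{conjecture}[Liu]\label{conj:liu}
If $\dim L=r$ and the matroid of $L$ is connected, then
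\[
H^1\Big(X_E,\ \bigwedge^r\cE_L^\vee\otimes\bigwedge^r\cE_L^\vee\otimes\det\cQ_L\Big)=0 .
\]
\end{conjecture}

Let $\mathrm{Def}(L)$ be the space of first-order deformations of $L$ that preserve its matroid, modulo those obtained by rescaling the coordinates. A precise definition is given in \S\ref{sec:bundles}.

\begin{maintheorem}\label{thm:def}
Let $\kk$ be any field, and let $L\subseteq \kk^E$ have dimension $r\geq1$, with $|E|=3r$. There is an injective linear map
\[
\mathrm{Def}(L)\hookrightarrow H^1\Big(X_E,\ \bigwedge^r\cQ_L^\vee\otimes\bigwedge^r\cQ_L^\vee\otimes\det\cQ_L\Big).
\]
In particular, if $L$ realises the uniform matroid $U_{r,3r}$, then the group in Conjecture~\ref{conj:liu} has dimension at least $(r-1)(2r-1)$. The conjecture is therefore false in every rank $r\ge2$.
\end{maintheorem}

The toric ideal of a uniform matroid is generated by quadrics \cite[Chapter~14]{Stu}. So these classes do not give cubic generators. They show that such generators cannot be excluded by proving vanishing for every summand of Liu's bundle separately.

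\subsection{}
Our second result approaches cubic relations without vector bundles. Let $\M_1,\M_2,\M_3$ be loopless matroids on a nonempty set $E$, with rank functions $r_1,r_2,r_3$. A \emph{colouring} is a map $\pi\colon E\to\{1,2,3\}$ such that $\pi^{-1}(i)$ is a basis of $\M_i$ for each $i$. Two colourings differ by a \emph{quadratic move} if, for some $i$, they have the same elements of colour $i$. We impose the condition
\begin{equation}\label{eq:st}
|S|\le r_1(S)+r_2(S)+r_3(S)\ \text{ for all $S\subseteq E$, with equality exactly for $S=\emptyset,E$.}\tag{ST}
\end{equation}
By the matroid union theorem, colourings then exist. Requiring strict inequality is a standard reduction. If equality holds for some other $S$, then the set of colourings is the product of the sets of colourings for the restrictions to $S$ and for the contractions by $S$.

\begin{maintheorem}\label{thm:flats}
Assume \eqref{eq:st}, and suppose that the colourings are not all connected by quadratic moves. Fix any $e_0\in E$. Then there are flats $F_i$ of $\M_i$ such that
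\[
\big|(F_1\cap F_2)\cup(F_1\cap F_3)\cup(F_2\cap F_3)\big|=r_1(F_1)+r_2(F_2)+r_3(F_3)+1,
\]
and such that one of the following holds:
\begin{enumerate}
\item[(i)] all three flats are proper;
\item[(ii)] one of them is $E$, and the other two are hyperplanes with union $E\setminus e_0$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor:light}
Let $\M_1,\M_2,\M_3$ be matroids of rank $r\ge 1$ on a set $E$ of size $3r$. Suppose that $|F|\le 2r_i(F)$ for every $i$ and every proper flat $F$ of $\M_i$. Suppose also that there is an element $e_0$ such that, for $i\ne j$, no cocircuit of $\M_i$ meets a cocircuit of $\M_j$ exactly in $\{e_0\}$. Then all colourings are connected by quadratic moves.
\end{maincorollary}

The three matroids need not be realisable or related to one another. For example, the hypotheses hold for any three sparse paving matroids of rank $r\ge2$ on $3r$ elements.

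\subsection{}
These results fall short of White's quadratic conjecture, even in degree three. When the three matroids coincide, flats as in Theorem~\ref{thm:flats} can still exist, and the theorem then gives no conclusion. The closest earlier work is the following.
\begin{enumerate}
\item[1.] White's conjecture is known for graphic matroids \cite{Bla}, strongly base orderable matroids \cite{LM}, sparse paving and paving matroids \cite{Bon,YY}, and for regular matroids, split matroids and matroids of rank at most five \cite{Erc}. Each of these results concerns the bases of one matroid.
\item[2.] Two stronger forms of the conjecture are false. Larson \cite{Lar} disproved generation by symmetric exchanges, and the Fano matroid has no quadratic Gr\"obner basis \cite{BCLLM,DFMR}.
\item[3.] The relation between deformations of toric vector bundles and deformations of linear configurations goes back to Klyachko \cite{Kly} and Payne \cite{Pay}. Theorem~\ref{thm:def} applies this idea to an exterior power of $\cQ_L$.
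\item[4.] The proof of Theorem~\ref{thm:flats} uses weight splitting for matroid intersection \cite{Fra}. It also uses the classical cycles that bases define in the order complex of a geometric lattice \cite{Bjo}.
\end{enumerate}

Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:def} is proved in Section~\ref{sec:def}, and Theorem~\ref{thm:flats} in Section~\ref{sec:cycle}. Section~\ref{sec:white} proves Corollary~\ref{cor:light} and returns to toric ideals.

\section{Preliminaries}\label{sec:prelim}

Our references for matroids and for their polyhedral theory are \cite{Oxl} and \cite{Sch}.

\subsection{Tautological bundles and their deformations}\label{sec:bundles}
Let $T=\mathbb G_m^E$. The map $t\mapsto t^{-1}L$ extends to a $T$-equivariant morphism $\phi_L\colon X_E\to\mathrm{Gr}(r,\kk^E)$, and $\cQ_L$ is the pullback of the universal quotient bundle \cite[\S3]{BEST}.

Put $W=\kk^E/L$, and let $v_e\in W$ be the image of the $e$th standard vector. Multiplication by $t$ identifies the fibre $\kk^E/t^{-1}L$ with $W$. This trivialises $\cQ_L$ equivariantly over $T$. In this trivialisation, $\cQ_L$ is generated by the global sections $t_ev_e$ for $e\in E$.

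Let $A=\kk[\epsilon]/(\epsilon^2)$. Consider the direct summands $\widetilde L\subseteq A^E$ that reduce to $L$ and whose Pl\"ucker coordinates vanish at every nonbasis of the matroid of $L$. They form a linear subspace $\mathcal T_L$ of the tangent space of the Grassmannian at $L$. Let $\mathcal T^0_L\subseteq\mathcal T_L$ consist of the modules $a(L\otimes A)$, where $a\in T(A)$ reduces to $1$. We define
\[
\mathrm{Def}(L)=\mathcal T_L/\mathcal T_L^0 .
\]

Let $\widetilde L\in\mathcal T_L$. In Pl\"ucker coordinates, the map $t\mapsto t^{-1}\widetilde L$ is $\phi_L$ followed by a diagonal automorphism of projective space over $A$. Hence it extends to $X_E\times\operatorname{Spec}A$. The extension lands in the Grassmannian, because the torus is schematically dense. Pulling back the universal quotient gives an equivariant deformation $\cQ_{\widetilde L}$ of $\cQ_L$. It has the same description as $\cQ_L$, in terms of $\widetilde W=A^E/\widetilde L$ and the vectors $\tilde v_e\in\widetilde W$.

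\subsection{The polytope of colourings}
Identify a colouring with its indicator vector in $\mathbb R^{E\times\{1,2,3\}}$, and let $\Pi$ be the convex hull of the colourings. A \emph{weight} is a triple $w=(w_1,w_2,w_3)$ of real functions on $E$. Its value on $\pi$ is $\sum_e w_{\pi(e)}(e)$.

By Edmonds' matroid intersection theorem \cite[Chapter~41]{Sch}, $\Pi$ consists of the triples $(x_1,x_2,x_3)$ such that $x_i$ lies in the base polytope of $\M_i$ and $x_1+x_2+x_3=(1,\dots,1)$. Linear programming duality, applied to this last equation, gives the following form of weight splitting.

\begin{fact}\label{fact:split}
A colouring $\pi$ maximises $w$ if and only if there is $p\in\mathbb R^E$ such that, for each $i$, the basis $\pi^{-1}(i)$ of $\M_i$ has maximum weight for $w_i-p$. Any such $p$ has the same property for every other colouring that maximises $w$.
\end{fact}

\section{Nonvanishing \textit{via} deformations}\label{sec:def}

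\begin{proof}[Proof of Theorem~\ref{thm:def}]
Put $\cV=\bigwedge^r\cQ_L$. Since $\cQ_L$ has rank $2r$, we have $\bigwedge^r\cQ_L^\vee\otimes\det\cQ_L\simeq\cV$. So the bundle in the statement is $\mathcal End(\cV)$.

Send $\widetilde L$ to the class of the equivariant deformation $\bigwedge^r\cQ_{\widetilde L}$. This is the Kodaira--Spencer map, a linear map
\[
\kappa\colon\mathcal T_L\to\operatorname{Ext}^1_T(\cV,\cV)=H^1(X_E,\mathcal End(\cV))^T .
\]
The equality holds because $T$ is linearly reductive. If $\widetilde L=a(L\otimes A)$, then multiplication by $a$ trivialises the deformation. Thus $\mathcal T_L^0\subseteq\ker\kappa$, and we must prove the reverse inclusion.

Suppose that $\kappa(\widetilde L)=0$. Then there is an equivariant isomorphism $\cV\otimes A\to\bigwedge^r\cQ_{\widetilde L}$ that reduces to the identity. By equivariance, in the trivialisations of \S\ref{sec:bundles} it is a constant map
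\[
g\colon\bigwedge^rW\otimes A\to\bigwedge^r\widetilde W .
\]
Fix an order on $E$, and write $v_J$ and $\tilde v_J$ for the wedge products indexed by $J\subseteq E$.

\smallskip
\underline{Step 1.} We show that $g(v_J)\in A^\times\tilde v_J$ whenever $|J|=r$ and $v_J\neq0$.

Consider the one-parameter subgroup with $t_e=s^{-1}$ for $e\in J$ and $t_e=1$ otherwise. It extends to a morphism $\mathbb A^1\to X_E$. The pullback of $\cQ_{\widetilde L}$ is the $A[s]$-submodule $\Lambda\subseteq\widetilde W[s^{\pm1}]$ generated by the elements $t_e\tilde v_e$.

Extend $J$ to a set $J'$ that indexes a basis of $W$. Then $\Lambda$ is free on the elements $s^{-1}\tilde v_e$ for $e\in J$ and $\tilde v_e$ for $e\in J'\setminus J$. Hence
\[
\Big\{\xi\in\bigwedge^r\widetilde W:\ s^{-r}\xi\in\bigwedge^r\Lambda\Big\}=A\tilde v_J .
\]
The same computation applies to the trivial deformation, and $g$ identifies the two pulled-back bundles. This proves the claim.

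\smallskip
\underline{Step 2.} We show that $\widetilde L\in\mathcal T^0_L$.

Choose $B\subseteq E$ indexing a basis of $W$, and put $N=E\setminus B$. Then $|B|=2r$ and $|N|=r$. Identify $\widetilde W$ with $W\otimes A$ so that $\tilde v_e=v_e$ for $e\in B$. By Step~1 there are scalars $a_J\in\kk$ with
\[
g(v_J)=(1+\epsilon a_J)v_J\qquad\text{for }J\subseteq B,\ |J|=r.
\]
For $f\in N$ write $v_f=\sum_{e\in B}c_{fe}v_e$. The coefficients of $\tilde v_f$ are, up to sign, ratios of Pl\"ucker coordinates of $\widetilde L$. They therefore vanish wherever $c_{fe}$ does, and we can write
\[
\tilde v_f=\sum_{e\in B}c_{fe}(1+\epsilon\delta_{fe})v_e .
\]
Let $G$ be the bipartite graph on $N\sqcup B$ whose edges are the pairs $fe$ with $c_{fe}\ne0$.

Let $e,e'$ be neighbours of $f$ in $G$, and let $I\subseteq B\setminus\{e,e'\}$ have size $r-1$. Then $v_{I\cup f}\neq0$. Apply Step~1 to $I\cup f$, and compare the coefficients of $v_{I\cup e}$ and $v_{I\cup e'}$. This gives
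\begin{equation}\label{eq:delta}
\delta_{fe}-\delta_{fe'}=a_{I\cup e}-a_{I\cup e'} .
\end{equation}
A cycle of $G$ has at most $|N|=r$ vertices in $B$. So one set $I$ can be chosen to avoid all of them. Summing \eqref{eq:delta} around the cycle shows that the alternating sum of $\delta$ along it is zero.

Consequently there are scalars $\alpha_e$, for $e\in E$, such that $\delta_{fe}=\alpha_f-\alpha_e$ on every edge of $G$. The vectors $(1-\epsilon\alpha_e)\tilde v_e$ then satisfy the same linear relations as the vectors $v_e$. This says that $\widetilde L\in\mathcal T^0_L$.

\smallskip
Finally, suppose that $L$ realises $U_{r,3r}$, which is connected. Then $\mathcal T_L$ is the whole tangent space of the Grassmannian, of dimension $2r^2$, while $\dim\mathcal T^0_L\le3r-1$. So $\dim\mathrm{Def}(L)\ge(r-1)(2r-1)$. The last assertion follows because $\bigwedge^r\cQ_L^\vee$ is a direct summand of $\bigwedge^r\cE_L^\vee$.
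\end{proof}

\begin{example}
For six distinct points of $\mathbb P^1$, the three independent cross-ratios give three independent classes in the group of Conjecture~\ref{conj:liu}.
\end{example}

\section{Quadratic moves \textit{via} a parity cycle}\label{sec:cycle}

In this section $\M_1,\M_2,\M_3$ are loopless and satisfy \eqref{eq:st}. We suppose that the colourings are not connected by quadratic moves. Fix a nonconstant function $h$ from colourings to $\mathbb F_2$ that is invariant under these moves. The proof of Theorem~\ref{thm:flats} has three steps.
\begin{enumerate}
\item[1.] We turn $h$ into a function $\Theta$ of flags and lists of colours, which satisfies three kinds of linear relations.
\item[2.] We show that $\Theta$ is not zero.
\item[3.] We use the relations to choose the three flags from the top down, keeping $\Theta$ nonzero. The process can stop only at flats of the required kind.
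\end{enumerate}

\subsection{The cycle}
The \emph{layers} of a chain of flats are the differences between its consecutive members. A \emph{list} is a two-element subset of $\{1,2,3\}$. A \emph{cell} is a pair $(\sigma,\lambda)$, where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ consists of a complete flag of flats in each $\M_i$, and $\lambda$ assigns a list to each element of $E$.

A map $\pi\colon E\to\{1,2,3\}$ is \emph{compatible} with $(\sigma,\lambda)$ if $\pi(e)\in\lambda(e)$ for all $e$, and each layer of each $\sigma_i$ contains exactly one element of colour $i$. A transversal of the layers of a complete flag is a basis. So a compatible map is a colouring. Define
\[
\Theta(\sigma,\lambda)=\sum_{\pi\text{ compatible with }(\sigma,\lambda)}h(\pi)\ \in\mathbb F_2 .
\]

A cell also has a multigraph $\Gamma(\sigma,\lambda)$. Its vertex set is the disjoint union of the sets of layers of the three flags, and a layer of $\sigma_i$ is said to have colour $i$. Its edge set is $E$: an element $e$ with $\lambda(e)=\{i,j\}$ joins the layers of $\sigma_i$ and $\sigma_j$ that contain it. Direct each $e$ towards its end of colour $\pi(e)$. This identifies the compatible colourings with the orientations of $\Gamma(\sigma,\lambda)$ in which every vertex has in-degree one.

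\begin{lemma}\label{lem:relations}
The function $\Theta$ has the following properties.
\begin{enumerate}
\item[(i)] Fix all data of a cell except the list of one element. The sum of $\Theta$ over the three choices of that list is zero.
\item[(ii)] Fix all data of a cell except the flat of rank $j$ in $\sigma_i$, where $0<j<r_i(E)$. The sum of $\Theta$ over all choices of that flat is zero.
\item[(iii)] If $\Gamma(\sigma,\lambda)$ has a cycle whose edges all have the same list, then $\Theta(\sigma,\lambda)=0$. Two parallel edges count as a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), it suffices to show that each colouring $\pi$ is compatible with either none or two of the cells in the sum. In (i) this holds because each colour belongs to two lists.

In (ii), suppose that $\pi$ is compatible with one of the cells, and let $F\subset F'$ be the flats of ranks $j-1$ and $j+1$. Then $F'\setminus F$ contains exactly two elements $x,y$ of colour $i$, and they are independent in $\M_i/F$. The compatible choices of the middle flat are the closures of $F\cup x$ and $F\cup y$.

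For (iii), note that every cycle is directed in an orientation with all in-degrees one. Reversing the given cycle is therefore an involution without fixed points on the compatible colourings. It changes only two colours, so it preserves $h$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $F$ be a flat of a loopless matroid, and let $e\in F$. Let $\Psi$ be a nonzero $\mathbb F_2$-valued function on the complete flags from $\emptyset$ to $F$. Suppose that $\Psi$ satisfies the relations of Lemma~\ref{lem:relations}(ii). Then $\Psi$ is nonzero on some flag whose top layer contains $e$.
\end{lemma}

\begin{proof}
Among the flags $(F^0,\dots,F^m)$ on which $\Psi$ is nonzero, choose one that maximises the index $j$ with $e\in F^j\setminus F^{j-1}$. Suppose that $j<m$. By the relation at rank $j$, the function $\Psi$ is nonzero on a second flag that differs from this one only in rank $j$. Now $F^j$ is the only flat covering $F^{j-1}$ that contains $e$. So the second flag has $e$ in layer $j+1$, which is a contradiction.
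\end{proof}

\subsection{The cycle is not zero}

\begin{proposition}\label{prop:nonzero}
There is a cell with $\Theta(\sigma,\lambda)=1$.
\end{proposition}

\begin{proof}
The graph of the polytope $\Pi$ is connected. Hence $\Pi$ has an edge $[\pi,\pi']$ with $h(\pi)\ne h(\pi')$. We construct a cell whose compatible colourings are exactly $\pi$ and $\pi'$.

The weights maximised by $\pi$, $\pi'$ and no other colouring form a nonempty open subset of a hyperplane. Choose $w$ in this set, avoiding finitely many subspaces of codimension two, so that
\begin{equation}\label{eq:generic}
\text{any two linear forms with coefficients in $\{0,\pm1\}$ that vanish at $w$ are proportional.}
\end{equation}

Put $B_i=\pi^{-1}(i)$. Form the exchange digraph on $E$. It has an arc $y\to x$ when $x\in B_i$, $y\notin B_i$, and $x$ lies in the fundamental circuit of $y$ with respect to $B_i$ in $\M_i$. Give this arc the length $w_i(y)-w_i(x)$.

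This digraph is strongly connected. Indeed, suppose that no arc leaves a nonempty set $S$. Then $S\cap B_i$ spans $S$ in $\M_i$ for each $i$, so $|S|=\sum_ir_i(S)$. By \eqref{eq:st}, $S=E$.

A basis has maximum weight if and only if no single exchange improves it. So $p$ has the property in Fact~\ref{fact:split} if and only if
\begin{equation}\label{eq:potential}
p(y)-p(x)\ge w_{\pi(x)}(y)-w_{\pi(x)}(x)\qquad\text{for every arc }y\to x .
\end{equation}
Since such a $p$ exists, no directed cycle has positive length.

Choose $z\in E$ with $\pi(z)\ne\pi'(z)$, and now let $p(y)$ be the greatest length of a path from $y$ to $z$. This $p$ satisfies \eqref{eq:potential}. Call an arc \emph{tight} if equality holds. Every element has a tight path to $z$. So we can choose tight arcs $y\to s(y)$, for $y\neq z$, that form a spanning tree directed towards $z$.

There is also a tight arc leaving $z$. To see this, let $j=\pi'(z)$. By Fact~\ref{fact:split}, both $B_j$ and $\pi'^{-1}(j)$ have maximum weight for $w_j-p$. By the symmetric exchange property, $z$ can be exchanged with some $x\in B_j$ so that both sets remain bases. Maximality forces $x$ and $z$ to have equal weight, so $z\to x$ is tight. Put $s(z)=x$.

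Let $\Gamma$ be the multigraph on $E$ with one edge from $y$ to $s(y)$ for each $y$. It is connected and has exactly one cycle $Z$, which is directed. Put
\[
q(y)=w_{\pi(y)}(y)-p(y),\qquad \ell_y(w)=w_{\pi(y)}(y)-w_{\pi(s(y))}(y).
\]
Tightness says that $q(y)-q(s(y))=\ell_y(w)$. In particular $\sum_{y\in Z}\ell_y(w)=0$.

The function $q$ is injective. Otherwise, a path in $\Gamma$ between two distinct elements with the same value would give a signed sum of the forms $\ell_y$ that vanishes at $w$. These forms involve disjoint sets of variables, and the edge set of a path is not that of $Z$. This contradicts \eqref{eq:generic}.

Order each $B_i$ by decreasing $q$, and let $\sigma_i$ be the flag spanned by the initial segments. Its layers are indexed by $B_i$. An element $y\notin B_i$ lies in the layer of the last element of $B_i$ in its fundamental circuit. By \eqref{eq:potential}, each $x\in B_i$ in that circuit satisfies $q(x)\ge w_i(y)-p(y)$. When $i=\pi(s(y))$, equality holds for $x=s(y)$. So $y$ lies in the layer indexed by $s(y)$.

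Put $\lambda(y)=\{\pi(y),\pi(s(y))\}$. We have shown that $\Gamma(\sigma,\lambda)$ is $\Gamma$. A connected graph with one cycle has exactly two orientations with all in-degrees one. One of them gives $\pi$. The other gives the colouring $\pi''$ obtained by assigning the colour $\pi(s(y))$ to each $y\in Z$. The weights of $\pi$ and $\pi''$ differ by $\sum_{y\in Z}\ell_y(w)=0$, so $\pi''=\pi'$. Therefore $\Theta(\sigma,\lambda)=h(\pi)+h(\pi')=1$.
\end{proof}

\subsection{Running the descent}
A \emph{stage} consists of the following data:
\begin{itemize}
\item for each $i$, a saturated chain of flats of $\M_i$ from a flat $F_i$ up to $E$, whose layers we call \emph{fixed};
\item a set $Y\subseteq E$;
\item for each list $P$, an assignment $\lambda^P$ of lists to the elements of $Y$.
\end{itemize}
These data must satisfy three conditions.
\begin{enumerate}
\item[(a)] There are $|Y|+1$ fixed layers, and each element of $Y$ lies in at most one of $F_1,F_2,F_3$.
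\item[(b)] For each list $P$, the elements $y\in Y$ with $\lambda^P(y)=P$ are the edges of a spanning tree on the fixed layers whose colours lie in $P$.
\item[(c)] Let $\sigma$ run over the completions of the three chains, and let $\mu$ run over the assignments of lists to $E\setminus Y$. Then the function
\[
\Psi(\sigma,\mu)=\Theta(\sigma,\lambda^P\cup\mu)
\]
does not depend on $P$, and it is not identically zero.
\end{enumerate}

\begin{lemma}\label{lem:step}
Suppose that, at some stage, an element $e\in E\setminus Y$ lies outside $F_i$ and $F_j$, where $\{i,j,k\}=\{1,2,3\}$. Then $e\in F_k$. Moreover, there is a stage with set $Y\cup e$ in which the $k$th chain is one step longer and the other two chains are unchanged.
\end{lemma}

\begin{proof}
We may take $(i,j,k)=(1,2,3)$. The element $e$ lies in fixed layers of colours $1$ and $2$. If $\mu(e)=\{1,2\}$, then $e$ closes a cycle in the tree that (b) provides for $P=\{1,2\}$. Computing $\Psi$ with $\lambda^{\{1,2\}}$, we get $\Psi(\sigma,\mu)=0$ from Lemma~\ref{lem:relations}(iii).

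By Lemma~\ref{lem:relations}(i), the choices $\mu(e)=\{1,3\}$ and $\mu(e)=\{2,3\}$ therefore give the same function $\Psi'$ of the remaining data. This function is nonzero by (c).

If $e$ were outside $F_3$, the argument of the first paragraph with $P=\{1,3\}$ would give $\Psi'=0$. So $e\in F_3$.

Fix completions of the first two chains, and lists on $E\setminus(Y\cup e)$, such that $\Psi'$ is a nonzero function of the third flag. By Lemma~\ref{lem:avoid}, there is a flat $F_3'$ covered by $F_3$, with $e\notin F'_3$, such that $\Psi'$ is nonzero on a flag through $F_3'$. Append $F'_3$ to the third chain, and extend the three assignments by
\[
\lambda^{\{1,2\}}(e)=\lambda^{\{1,3\}}(e)=\{1,3\},\qquad\lambda^{\{2,3\}}(e)=\{2,3\}.
\]
We have added one layer and one element, and that element lies outside all three flats. So (a) holds. For $P=\{1,3\}$ and $P=\{2,3\}$, the edge $e$ attaches the new layer to the old tree as a leaf. The tree for $P=\{1,2\}$ is unchanged. So (b) holds. For every $P$, the new function in (c) is the restriction of $\Psi'$ to flags through $F_3'$, and this restriction is nonzero.
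\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
By Proposition~\ref{prop:nonzero}, $\Theta$ is nonzero on some cell. Renumber the colours so that $e_0$ has the list $\{1,2\}$ in this cell. Apply Lemma~\ref{lem:avoid} to the first flag and then to the second. We obtain a cell with the same lists on which $\Theta$ is nonzero, and in which the hyperplanes $H_1$ of $\sigma_1$ and $H_2$ of $\sigma_2$ avoid $e_0$.

Take
\[
(F_1,F_2,F_3)=(H_1,H_2,E),\qquad Y=\{e_0\},\qquad\lambda^P(e_0)=\{1,2\}\ \text{ for all }P .
\]
This is a stage. In (b), the tree is a single edge for $P=\{1,2\}$, and a single vertex for the other two lists.

Apply Lemma~\ref{lem:step} for as long as possible. Each step enlarges $Y$, so the process ends. At the final stage, every element of $E\setminus Y$ lies in at least two of the flats. By (a), no element of $Y$ does. The number of fixed layers is
\[
\sum_i\big(r_i(E)-r_i(F_i)\big)=|E|-\sum_ir_i(F_i).
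\]
So (a) gives $|E\setminus Y|=\sum_ir_i(F_i)+1$, which is the asserted identity.

If no step was taken, then $F_3=E$ and $H_1\cup H_2=E\setminus e_0$, so (ii) holds. Otherwise the first step lengthened the third chain, because no element lies outside $F_3=E$. Then all three flats are proper, so (i) holds.
\end{proof}

\section{Relationship to White's conjecture}\label{sec:white}

\subsection{A sufficient condition}

\begin{proof}[Proof of Corollary~\ref{cor:light}]
The bound on the flat of rank zero shows that each $\M_i$ is loopless. Let $S$ be a nonempty proper subset of $E$. Either $r_i(S)=r$, or the closure of $S$ is a proper flat and $r_i(S)\ge|S|/2$. In both cases $r_i(S)>|S|/3$. So \eqref{eq:st} holds.

Suppose that the colourings are not connected, and take $F_1,F_2,F_3$ from Theorem~\ref{thm:flats}. In case (ii), the complements of the two hyperplanes are cocircuits that meet exactly in $\{e_0\}$. This is excluded by hypothesis. In case (i), counting incidences between elements and flats gives
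\[
2\Big(\sum_ir_i(F_i)+1\Big)\le\sum_i|F_i|\le2\sum_ir_i(F_i),
\]
which is impossible.
\end{proof}

In a sparse paving matroid of rank $r\ge2$, hyperplanes have at most $r$ elements, and flats of smaller rank are independent. Since $r\le2(r-1)$ and $2r<3r-1$, any three such matroids on $3r$ elements satisfy both hypotheses.

\begin{example}
Condition \eqref{eq:st} alone does not imply connectivity. Let $E$ be the disjoint union of three pairs $A_1,A_2,A_3$. Let $\M_i$ have rank two, with parallel classes $A_i$ and $E\setminus A_i$. A set that meets one, two or three of the pairs has $\sum_i r_i$ equal to $3$, $5$ or $6$, respectively. So \eqref{eq:st} holds.

In a colouring, $A_i$ receives the colour $i$ and one other colour $\tau(i)$, where $\tau$ is one of the two $3$-cycles. Changing $\tau$ changes all three colour classes. Hence quadratic moves preserve $\tau$. The flats $F_1=A_2\cup A_3$, $F_2=A_2$ and $F_3=A_3$ have total rank three, and they cover exactly four elements twice, as in Theorem~\ref{thm:flats}.
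\end{example}

\subsection{Toric ideals}
Let $\M$ have rank $r\ge1$, and let $u\in\mathbb Z_{\ge0}^E$ be the sum of the indicator vectors of three bases. Let $\M^u$ be obtained by replacing each element $e$ by $u_e$ parallel copies.

The colourings of $(\M^u,\M^u,\M^u)$ map onto the cubic monomials of multidegree $u$. A quadratic move changes the monomial by a multiple of a quadratic binomial of $I_\M$. So $I_\M$ has no minimal generator in multidegree $u$ if these colourings are connected.

Thus a minimal cubic generator in multidegree $u$ forces one of two things. Either $\M^u$ has a nonempty proper subset whose size is three times its rank, or it has three flats as in Theorem~\ref{thm:flats}.

\begin{remark}
The descent of \S\ref{sec:cycle} never uses the fact that the three matroids may be equal. The example above shows that a proof of White's conjecture in degree three must use it. In the present approach, what is missing is a way to continue past the final stage when $\M_1=\M_2=\M_3$.
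\end{remark}

\end{document}
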